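# A short proof that pancake flipping is hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulteau, Fertin and Rusu proved that sorting a permutation with the fewest prefix reversals is NP-hard, and that it is already NP-hard to decide whether one reversal per breakpoint suffices. We give a short, self-contained proof of both statements by a direct reduction from SAT. The sortings that use one reversal per breakpoint are in bijection with the satisfying assignments.

## 1. Introduction

A *stack* is a permutation of the pancakes $1,\dots,N$, written from top to bottom. It rests on a plate $N+1$, which never moves. A *flip* cuts the stack at some point and reverses the part above the cut. The problem MIN-SBPR, which goes back to [4], asks for the minimum number of flips that sort a given stack.

Two pancakes, the plate included, are *neighbours* if their numbers differ by 1. A *breakpoint* is a place where two non-neighbours touch, and $\operatorname{br}(S)$ is the number of breakpoints of $S$. A flip changes only the pair that touches at the cut, so sorting $S$ takes at least $\operatorname{br}(S)$ flips [5].

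**Theorem 1** (Bulteau, Fertin and Rusu [2]). *It is NP-hard to decide whether a stack $S$ can be sorted in $\operatorname{br}(S)$ flips. Hence MIN-SBPR is NP-hard.*

**Previous work.** The proof in [2] is the only complete one I know of. An earlier claim by Heydari and Sudborough is reported in [6]. Hurkens et al. [7] proved NP-hardness for a different problem, the flip distance between two binary strings.

The reduction in [2] uses seven gadgets on two levels. Docks, locks, hooks and forks are numerical patterns on up to 15 pancakes, each checked flip by flip. They are composed into literal, variable and clause gadgets, whose analysis takes several more pages. A 3-CNF formula with $n$ variables and $m$ clauses yields $31n+98m$ pancakes.

**What is new.** We give a different reduction that is much easier to verify. It has three kinds of pieces, each written with at most five symbols, and the whole proof checks seventeen symbolic flips.

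The main idea is that a clause can be evaluated without any choices. Each literal causes two flips, which cancel if the literal is false. The first true literal turns a lock over and buries it below the reach of the remaining literals. So the lock is turned over exactly when the clause is true. This replaces the nested hooks and forks with which [2] selects a true literal and later cleans up the others.

The argument also gives a more precise statement. Let $\sigma(S)$ be the number of ways to sort $S$ in $\operatorname{br}(S)$ flips.

**Theorem 2.** *Let $\varphi$ be a CNF formula with variables $x_1,\dots,x_n$, with $m\ge1$ nonempty clauses and with $\ell$ literal occurrences. Assume that every variable occurs, and that no variable occurs twice in one clause. In polynomial time one can construct a stack $S$ of $6n+7m+10\ell+2$ pancakes such that $\sigma(S)$ is the number of satisfying assignments of $\varphi$.*

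Theorem 1 follows from Theorem 2 and the NP-hardness of SAT [3], which is the only outside result it needs. The assumptions on $\varphi$ are harmless: delete repeated literals, tautological clauses and unused variables. For 3-CNF formulas the stack has $6n+37m+2$ pancakes. Since counting satisfying assignments is #P-complete [8], Theorem 2 also shows that computing $\sigma$ is #P-complete.

From [2] we keep the notion of an efficient flip, the use of locks that can block the sorting, and the plan of choosing an assignment, testing the clauses and tidying up. Our cells extend the two-flip insertion performed by their docks. Representing an oriented element by two consecutive numbers is a standard device [1].

## 2. Efficient flips

A flip is *efficient* if it lowers the number of breakpoints. This means that it cuts at a breakpoint and lays the top pancake on one of its neighbours. Thus $\sigma(U)$ counts the sequences of efficient flips that sort $U$. If $U$ is unsorted, then $\sigma(U)$ is the sum of $\sigma(U')$ over the efficient flips $U\to U'$.

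A flip is *forced* if it is the only efficient flip. A forced flip preserves $\sigma$. An unsorted stack with no efficient flip is *stuck*, and has $\sigma=0$.

We describe the sorted stack as a word $T$ of distinct *letters*. A letter is either a *single*, which is one pancake, or a *double*, which is two consecutive pancakes in increasing order. The pancakes are numbered by reading $T$ from left to right. *Successor* and *predecessor* always refer to $T$, and the plate is the successor of the last letter.

A bar denotes reversal, so $\overline{XY}=\bar Y\bar X$. A single equals its own reversal, and counts as both barred and unbarred. We mark a cut by $\mid$.

An efficient flip never splits a double. It therefore has one of the forms
$$
\bar u\,X\mid v\,Y\ \to\ \bar X\,u\,v\,Y
\qquad\text{or}\qquad
v\,X\mid \bar u\,Y\ \to\ \bar X\,\bar v\,\bar u\,Y,
\tag{R}
$$
where $v$ is the successor of $u$. In words, **the top letter can land only on its unbarred successor or on its barred predecessor.** Since a pancake has at most two neighbours, we also have:

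**(F)** If the top letter is a double, or a single resting on one of its neighbours, there is at most one efficient flip.

Every flip displayed below has the form (R), and all are efficient for the same reason. Each moves at least two pancakes, and under its cut lies either the plate or a pancake resting on a neighbour. The only remaining neighbour of that plate or pancake is at the top of the stack, so the cut is at a breakpoint.

## 3. The construction

Letters named $s,t,z$ are singles. Letters named $a,b,c,d,e$ are doubles.

Consider a clause with literals $\lambda_1,\dots,\lambda_k$, listed by increasing variable index, and put $r=2k+1$. The clause gets its own letters $e$ and $a_j,z_j,b_j$ for $1\le j\le r$. We omit the name of the clause from the notation. From these letters we form $2k$ *cells* $H_j$ and one *lock* $K$. Each has an initial form and a starred, sorted form:
$$
\begin{aligned}
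H_j&=a_j\,z_{j+1}\,b_j, &\qquad H_j^*&=a_j\,z_j\,b_j \qquad(1\le j<r),\\
K&=e\,\bar a_r\,b_r, & K^*&=e\,a_r\,z_r\,b_r .
\end{aligned}
$$
The literal $\lambda_h$ gets the word $H_{2h-1}H_{2h}$ if it is positive, and $H_{2h}H_{2h-1}$ if it is negative.

Form the following concatenations, each in any fixed order:

- $B_i$ consists of the words of all occurrences of $x_i$ and $\neg x_i$. It begins and ends with an unbarred double.
- $L$ consists of the locks of all clauses.
- $Q$ consists of the letters $z_1$ of all clauses.

A star on a word means that every cell and lock in it is replaced by its sorted form, keeping its place and orientation. With new letters $c_0$ and $s_i,t_i,c_i,d_i$ for $1\le i\le n$, define
$$
\begin{aligned}
T&=(t_1d_1)\cdots(t_nd_n)\;\;c_0\;(s_1B_1^*c_1)\cdots(s_nB_n^*c_n)\;L^*,\\
S&=(s_1\bar d_1)\cdots(s_n\bar d_n)\;\;Q\;\bar L\;(\bar c_nt_nB_n)\cdots(\bar c_1t_1B_1)\;\bar c_0 .
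\end{aligned}
$$
Every letter occurs once in $T$ and once in $S$. Numbering the pancakes along $T$ makes $S$ a permutation, which is clearly computable in polynomial time. A sorted cell has 5 pancakes and a sorted lock has 7, so $N=6n+7m+10\ell+2$.

## 4. Proof of Theorem 2

### Step 1: choosing an assignment

For a truth assignment $\alpha$, put
$$
M_\alpha=\bar L\;(\bar c_nV_n)\cdots(\bar c_1V_1)\;\bar c_0,
\qquad
V_i=\begin{cases}
t_i\,d_i\,s_i\,B_i&\text{if $x_i$ is false,}\\
\bar B_i\,t_i\,d_i\,s_i&\text{if $x_i$ is true.}
\end{cases}
$$
So the orientation of $B_i$ records the value of $x_i$.

**Lemma 1.** $\sigma(S)=\sum_\alpha\sigma(Q\,M_\alpha)$.

*Proof.* We show, for $i=1,\dots,n$ in turn, that the efficient flips remove $s_i\bar d_i$ from the top and replace $t_iB_i$ by either value of $V_i$, each in exactly one way.

Drop the subscript $i$ and write $c'=c_{i-1}$. At the start of round $i$ the stack is $s\,\bar d\,X\,\bar c\,t\,B\,\bar c'\,Y$, where $Y$ contains $V_{i-1},\dots,V_1$. The single $s$ can land on its successor, the first letter of $B$, or on its predecessor $c'$. The two choices continue as follows:
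$$
s\,\bar d\,X\,\bar c\,t\mid B\,\bar c'\,Y
\ \to\ t\,c\,\bar X\mid d\,s\,B\,\bar c'\,Y
\ \to\ X\,\bar c\;(t\,d\,s\,B)\;\bar c'\,Y,
$$
$$
\begin{aligned}
s\,\bar d\,X\,\bar c\,t\,B\mid\bar c'\,Y
&\ \to\ \bar B\,t\mid c\,\bar X\,d\,s\,\bar c'\,Y\\
&\ \to\ t\,B\,c\,\bar X\mid d\,s\,\bar c'\,Y
\ \to\ X\,\bar c\;(\bar B\,t\,d\,s)\;\bar c'\,Y .
\end{aligned}
$$
In both cases every flip after the first is forced. With $\bar B$ on top, this is (F). With $t$ on top it follows from (R), because the predecessor $d_{i-1}$ of $t$, if it exists, lies unbarred in $Y$. ∎

### Step 2: testing a clause

Fix a clause. A stack is *in state $j$*, where $1\le j\le r$, if it has the form $z_jW$ and $W$ contains $H_j,\dots,H_{r-1}$ and $K$ intact, each in either orientation. Let $W^+$ be $W$ with just these pieces replaced by their sorted forms, keeping their places and orientations.

Suppose $j<r$. The cell $H_j$ appears as $p\,z_{j+1}\,q$, where $(p,q)$ is $(a_j,b_j)$ or $(\bar b_j,\bar a_j)$. In both cases (R) lets $z_j$ land on $q$ but not on $p$. So the flip
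$$
z_j\,X\,p\,z_{j+1}\mid q\,Y\ \to\ z_{j+1}\,\bar p\,\bar X\,z_j\,q\,Y
\tag{V}
$$
is forced, and it leads to state $j+1$. We call it the *visit* to $H_j$. It reverses what lies above the cell and does not move what lies below.

From any state, forced visits thus lead to state $r$. We say that the test *passes* if the lock then appears as $K$, and *fails* if it appears as $\bar K$.

**Lemma 2.** *Let $z_jW$ be in state $j$. Then $\sigma(z_jW)=\sigma(W^+)$ if the test passes, and $\sigma(z_jW)=0$ if it fails.*

*Proof.* We use downward induction on $j$. First let $j=r$, and drop the subscripts.

If the lock appears as $\bar K=\bar b\,a\,\bar e$, then the successor $b$ of $z$ is barred and its predecessor $a$ is not. The stack is stuck.

If the lock appears as $K$, there are two efficient flips. One is
$$
z\,X\,e\mid\bar a\,b\,Y\ \to\ \bar e\,\bar X\,z\,\bar a\,b\,Y .
$$
Its result is stuck, because $\bar e$ can land only on an unbarred $a$. The other is followed by two flips that are forced by (F):
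$$
z\,X\,e\,\bar a\mid b\,Y
\ \to\ a\mid\bar e\,\bar X\,z\,b\,Y
\ \to\ \bar a\,\bar e\,\bar X\mid z\,b\,Y
\ \to\ X\,e\,a\,z\,b\,Y=W^+ .
$$

Now let $j<r$. Make the forced flip (V) and apply the induction hypothesis. If the test fails, then $\sigma(z_jW)=0$. If it passes, then $\sigma(z_jW)$ equals the value of $\sigma$ on the left-hand stack below. One more flip, forced by (F), finishes the proof:
$$
\bar p\;\overline{X^+}\mid z_j\,q\,Y^+\ \to\ X^+\,p\,z_j\,q\,Y^+=W^+ . \qquad ∎
$$

**Lemma 3.** *$\sigma(Q\,M_\alpha)=\sigma(M_\alpha^*)$ if $\alpha$ satisfies $\varphi$, and $\sigma(Q\,M_\alpha)=0$ otherwise.*

*Proof.* The letters of $Q$ start the tests of the clauses, one after another. By Lemma 2, a test that fails gives $\sigma=0$. A test that passes removes its letter from $Q$, stars the pieces of its clause and changes nothing else. It remains to show that the test of a clause passes exactly when $\alpha$ satisfies that clause.

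During the test, list the lock and the unvisited cells of the clause from top to bottom. Record the orientation of the lock only. By (V), a visit deletes its cell from the list and reverses the part of the list before that cell.

By the definition of $M_\alpha$, the list starts as
$$
\bar K\,P_k\cdots P_2\,P_1,
\qquad
P_h=\begin{cases}
H_{2h-1}H_{2h}&\text{if $\lambda_h$ is false,}\\
H_{2h}H_{2h-1}&\text{if $\lambda_h$ is true.}
\end{cases}
$$
Suppose the list is $A\,P_h$ and the next two visits are to $H=H_{2h-1}$ and then $H'=H_{2h}$. Their effect is
$$
\begin{aligned}
\lambda_h\text{ false:}&\qquad A\,H\,H'\ \mapsto\ \bar A\,H'\ \mapsto\ A,\\
\lambda_h\text{ true:}&\qquad A\,H'\,H\ \mapsto\ H'\,\bar A\ \mapsto\ \bar A .
\end{aligned}
$$
If all literals are false, the pairs disappear one by one and leave $\bar K$. The test fails.

Otherwise, let $\lambda_h$ be the first true literal. Its two visits turn $A=\bar K\,P_k\cdots P_{h+1}$ into $\bar A$. The lock now appears as $K$ and lies below every unvisited cell of the clause, so no later visit moves it. The test passes. ∎

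### Step 3: tidying up

**Lemma 4.** *$\sigma(M_\alpha^*)=1$ for every assignment $\alpha$.*

*Proof.* Every flip in this proof is forced by (F). The top letter of $M_\alpha^*$ is the last letter of $T$, barred. It lands on the plate, so the whole stack is reversed and becomes
$$
c_0\,(\overline{V_1^*}\,c_1)\cdots(\overline{V_n^*}\,c_n)\,L^* .
$$
We now treat $i=n,\dots,1$ in turn. At the start of round $i$ the stack is $X\,\overline{V_i^*}\,c_i\,Y$, where $Y$ is the part of $T$ after $c_i$ and
$$
X=(t_{i+1}d_{i+1})\cdots(t_nd_n)\;c_0\,(\overline{V_1^*}\,c_1)\cdots(\overline{V_{i-1}^*}\,c_{i-1}).
$$
Note that $X$ begins with the successor of $d_i$ and ends with the predecessor of $s_i$. Drop the subscript $i$ and write $B$ for $B_i^*$. If $x_i$ is false, the flips are
$$
X\,\bar B\,s\mid\bar d\,t\,c\,Y
\ \to\ s\,B\mid\bar X\,\bar d\,t\,c\,Y
\ \to\ \bar B\,s\,\bar X\,\bar d\,t\mid c\,Y
\ \to\ t\,d\,X\,s\,B\,c\,Y .
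$$
If $x_i$ is true, they are
$$
X\,s\mid\bar d\,t\,B\,c\,Y
\ \to\ s\,\bar X\,\bar d\,t\mid B\,c\,Y
\ \to\ t\,d\,X\,s\,B\,c\,Y .
$$
In both cases the result is the starting stack of round $i-1$, or $T$ if $i=1$. ∎

By Lemmas 1, 3 and 4,
$$
\sigma(S)=\sum_\alpha\sigma(Q\,M_\alpha)=\sum_{\alpha\text{ satisfies }\varphi}\sigma(M_\alpha^*)=\#\{\alpha:\alpha\text{ satisfies }\varphi\}.
$$
This proves Theorem 2, and with it Theorem 1. ∎

## 5. An example

For the formula with the single clause $(x_1)$, the construction gives
$$
S=\underbrace{6}_{s_1}\ \underbrace{3\ 2}_{\bar d_1}\ \underbrace{9}_{Q}\ \underbrace{25\ 24\ 21\ 22\ 20\ 19}_{\bar L}\ \underbrace{18\ 17}_{\bar c_1}\ \underbrace{1}_{t_1}\ \underbrace{7\ 8\ 14\ 10\ 11}_{H_1}\ \underbrace{12\ 13\ 23\ 15\ 16}_{H_2}\ \underbrace{5\ 4}_{\bar c_0}.
$$
This stack has 13 breakpoints. Its only sorting in 13 flips sets $x_1$ to true. The flip lengths, grouped by the three steps, are
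$$
23,\ 11,\ 20;\qquad 17,\ 6,\ 14,\ 2,\ 13,\ 4,\ 16;\qquad 25,\ 3,\ 6 .
$$
Setting $x_1$ to false gives flips of lengths $13,10,16,21$, after which the stack is stuck.

## References

1. V. Bafna and P. A. Pevzner, Genome rearrangements and sorting by reversals, *SIAM J. Comput.* 25 (1996), 272–289.
2. L. Bulteau, G. Fertin and I. Rusu, Pancake flipping is hard, *J. Comput. Syst. Sci.* 81 (2015), 1556–1574. arXiv:1111.0434.
3. S. A. Cook, The complexity of theorem-proving procedures, *Proc. 3rd STOC* (1971), 151–158.
4. H. Dweighter (J. E. Goodman), Problem E2569, *Amer. Math. Monthly* 82 (1975), 1010.
5. W. H. Gates and C. H. Papadimitriou, Bounds for sorting by prefix reversal, *Discrete Math.* 27 (1979), 47–57.
6. M. Hasan, A. Rahman, M. S. Rahman, M. Sharmin and R. Yeasmin, Pancake flipping with two spatulas, arXiv:0812.3933.
7. C. Hurkens, L. van Iersel, J. Keijsper, S. Kelk, L. Stougie and J. Tromp, Prefix reversals on binary and ternary strings, *SIAM J. Discrete Math.* 21 (2007), 592–611. arXiv:math/0602456.
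8. L. G. Valiant, The complexity of enumeration and reliability problems, *SIAM J. Comput.* 8 (1979), 410–421.
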